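\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,fullpage}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\E{{\mathcal E}}
\def\symm{\mathfrak{S}}
\def\Ind{\mathrm{Ind}}
\def\AGL{\mathrm{AGL}}

\begin{document}

\title{Boolean quotients and non-Peck edge posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hemminger, Landesman and Yao conjectured that, for every permutation group $G$, the edges in the Hasse diagram of the quotient $B_n/G$ of the Boolean algebra form a Peck poset. Their conjecture extends a unimodality theorem of Pak and Panova, and they proved it for common cover transitive actions. By comparing the Hasse diagram with quotients of type-selected subcomplexes of the Coxeter complex, we disprove the conjecture. We give two transitive solvable groups of degree $15$, one of them metabelian, whose edge posets are not even rank-unimodal.
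\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of edges between consecutive ranks in a quotient of the Boolean algebra. These numbers were conjectured to be unimodal. We first recall the conjecture and the results behind it, and then describe how it fails.

Let $B_n$ be the poset of subsets of an $n$-element set, and let $G$ be a subgroup of $\symm_n$. The quotient $B_n/G$ is the set of orbits, with one orbit below another when a member of the first is contained in a member of the second. Livingstone and Wagner~\cite{LW} showed that the rank sizes of $B_n/G$ increase weakly up to the middle. Stanley~\cite{Stanley:Peck} showed that $B_n/G$ is in fact \emph{Peck}: it is rank-symmetric, rank-unimodal, and strongly Sperner. For the wreath product $\symm_\ell\wr\symm_m$, the quotient is the lattice of partitions inside an $m\times\ell$ rectangle, and one recovers the unimodality of the Gaussian coefficients.

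Pak and Panova~\cite{PP} proved that unimodality persists when each partition in the rectangle is weighted by its number of distinct parts. This weight is the number of elements that the partition covers, so their sequence counts edges of the Hasse diagram.

Hemminger, Landesman and Yao~\cite{HLY} placed this result in a general setting. To a graded poset $P$ they attach the \emph{edge poset} $\E(P)$. Its elements are the pairs $(x,y)$ with $x\lessdot y$, the rank of $(x,y)$ is the rank of $x$, and $(x,y)$ is covered by $(x',y')$ when $x\lessdot x'$ and $y\lessdot y'$. They proposed the following

\begin{conjecture}[Hemminger, Landesman and Yao]\label{Conj}
The poset $\E(B_n/G)$ is Peck for every subgroup $G\subseteq\symm_n$.
\end{conjecture}

They proved Conjecture~\ref{Conj} for \emph{common cover transitive} actions, a class closed under direct products and under wreath products with symmetric groups. To our knowledge, the general case has remained open.

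From a geometric point of view, there are two graphs between ranks $k$ and $k+1$. One is the Hasse graph of $B_n/G$. The other is the quotient by $G$ of the corresponding type-selected subcomplex of the Coxeter complex of $\symm_n$. The homology of this subcomplex is a ribbon representation, and representation theory forces the edge numbers of its quotients to be unimodal. The first graph is obtained from the second by merging parallel edges. We construct groups for which the merging is strongest exactly in the middle.

Write $e_k(G)$ for the number of elements of rank $k$ in $\E(B_n/G)$, and consider the $15$-element set $\FF_5\times\ZZ/3$.

\begin{theorem}\label{Main}
Let $G$ be the group of order $12000$ consisting of the permutations
\[
(a,i)\longmapsto(\lambda_i a+t_i,\ \pi(i)),
\]
where $\pi$ permutes $\ZZ/3$, the $t_i$ lie in $\FF_5$, and the $\lambda_i\in\FF_5^\times$ all have the same square. Then $e_0(G),\ldots,e_{14}(G)$ are
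\[
1,\ 2,\ 4,\ 7,\ 15,\ 22,\ \mathbf{26},\ \mathbf{25},\ \mathbf{26},\ 22,\ 15,\ 7,\ 4,\ 2,\ 1 .
\]
In particular, $\E(B_{15}/G)$ is not rank-unimodal, and Conjecture~\ref{Conj} is false.
\end{theorem}

The conjecture already fails for an abelian-by-cyclic group with two generators.

\begin{theorem}\label{Metabelian}
Let $K$ be the group of order $1500$ generated by the $5$-cycle $(a,0)\mapsto(a+1,0)$ and the permutation $(a,i)\mapsto(2a,i+1)$. Then
\[
e_6(K)=45,\qquad e_7(K)=44,\qquad e_8(K)=45 .
\]
\end{theorem}

Theorem~\ref{Main} is a case of a closed formula for a family of groups of degree $5m$; see Theorem~\ref{Formula}. All counts are done by hand, and Section~\ref{Section:Middle} confirms the two decisive numbers in Theorem~\ref{Main} by listing the edges.

\tableofcontents

\section{Edge posets and type selection}\label{Section:Type}

For $0\leq k\leq n-1$, let $\Delta_k$ be the bipartite graph that joins each $k$-subset to the $(k+1)$-subsets containing it. This graph is connected. When $1\leq k\leq n-2$, it is the subcomplex of the Coxeter complex of $\symm_n$ selected by the types $k$ and $k+1$, and $H_1(\Delta_k;\QQ)$ is the ribbon representation with row sizes $(k,1,n-k-1)$; see Solomon~\cite{Solomon} and Stanley~\cite{Stanley:Aspects}.

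A subgroup $G\subseteq\symm_n$ preserves the two sides of $\Delta_k$, so the quotient $\Delta_k/G$ is again a graph, possibly with parallel edges. Let $\Gamma_k$ be the part of the Hasse diagram of $B_n/G$ between ranks $k$ and $k+1$. Recording only the orbits of the two ends of an edge gives a map
\[
\phi_k:\Delta_k/G\longrightarrow\Gamma_k
\]
that is bijective on vertices and surjective on edges.

\begin{definition}
Let $n_k$ be the number of $G$-orbits of $k$-subsets, let $c_k$ be the number of edges of $\Delta_k/G$, and let $e_k=e_k(G)$ be the number of edges of $\Gamma_k$. The \emph{defect} of $G$ at $k$ is
\[
p_k=c_k-e_k .
\]
\end{definition}

The defect vanishes for all $k$ precisely when the action is common cover transitive in the sense of~\cite{HLY}. A positive defect means that two elements of some set are inequivalent under its stabilizer, although deleting them gives equivalent sets. For graphs, this is the \emph{pseudo-similarity} of Harary and Palmer~\cite{HP}. The difference between the quotient of an order complex and the order complex of a quotient was studied in general by Babson and Kozlov~\cite{BK}, and recently for an involution acting on $B_n$ by Hallam and Machacek~\cite{HM}.

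The following facts are standard. The unimodality of the $c_k$ that they imply is also contained in~\cite{HLY}.

\begin{proposition}\label{Prop:Standard}
Let $G\subseteq\symm_n$. Then the following hold:
\begin{enumerate}[(i)]
\item $c_k=c_{n-1-k}$ and $e_k=e_{n-1-k}$.\label{Symmetry}
\item $c_k=n_k+n_{k+1}-1+\dim H_1(\Delta_k;\QQ)^G$.\label{Ribbon}
\item For $1\leq k\leq (n-1)/2$, with $S^\lambda$ denoting a Specht module over $\QQ$,\label{Increment}
\[
e_k-e_{k-1}=\dim\Big(\Ind_{\symm_{n-1}}^{\symm_n}S^{(n-1-k,\,k)}\Big)^G-(p_k-p_{k-1}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Complementation reverses inclusion and commutes with $G$, which gives~\eqref{Symmetry}. For~\eqref{Ribbon}, take $G$-invariants in the rational chain complex of $\Delta_k$ and compute the Euler characteristic.

An edge of $\Delta_k$ amounts to a point together with a $k$-subset of the other $n-1$ points. Hence the permutation module on edges is induced from the $\symm_{n-1}$-module $M_k$ on $k$-subsets, and $c_k$ is the dimension of its $G$-invariants. In the stated range, Young's rule gives $M_k\cong M_{k-1}\oplus S^{(n-1-k,k)}$, and~\eqref{Increment} follows.
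\end{proof}

Thus a counterexample requires a jump in the defect at a place where the induced module has few invariants. The next example supplies the jump.

\begin{example}\label{Example:Affine}
Let $G=\AGL_1(5)$ act on $\FF_5$. This is one of the exceptional set-transitive groups of Beaumont and Peterson~\cite{BP}, so $B_5/G$ is a chain and every $e_k$ equals $1$. The stabilizer of a point is cyclic and acts regularly on the other four points, so
\[
(c_0,\ldots,c_4)=(1,1,2,1,1).
\]
The defect is $1$ in the middle and $0$ elsewhere.
\end{example}

\section{Signed pentagons}\label{Section:Pentagons}

This section introduces our groups and describes their orbits. View $\FF_5$ as the vertex set of a regular pentagon, and let $D$ be the dihedral group of maps $a\mapsto\pm a+t$. The poset $Q=B_5/D$ has eight elements, which we write as
\[
0,\quad 1,\quad 2^+,\ 2^-,\quad 3^+,\ 3^-,\quad 4,\quad 5 .
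\]
The numeral is the \emph{size} of the subsets in the orbit. The orbit $2^+$ consists of the sides, $2^-$ consists of the diagonals, and $3^\pm$ consists of the complements of the members of $2^\pm$. Each of the eight orbits is already a single orbit under translation.

Multiplication by $2$ normalizes $D$ and exchanges sides with diagonals. It therefore induces an involution $u\mapsto\bar u$ of $Q$ that reverses all signs.

\begin{lemma}\label{Lemma:Pentagon}
The covering relations of $Q$ are
\[
0\lessdot1,\qquad 1\lessdot2^\epsilon,\qquad 2^\epsilon\lessdot3^\eta,\qquad 3^\eta\lessdot4,\qquad 4\lessdot5\qquad(\epsilon,\eta\in\{+,-\}),
\]
and they correspond bijectively to the $D$-orbits of covering relations in $B_5$.
\end{lemma}

\begin{proof}
The side $\{0,1\}$ lies in $\{0,1,2\}\in3^+$ and in $\{0,1,3\}\in3^-$. Applying the involution gives the other two relations between sizes $2$ and $3$, and the rest are clear. So $Q$ has ten covering relations.

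The $D$-orbits of covering relations in $B_5$ correspond to the orbits of a point stabilizer on subsets of the other four points. This stabilizer is generated by a double transposition, so there are $(16+4)/2=10$ such orbits. They map onto the covering relations of $Q$, hence bijectively.
\end{proof}

\begin{definition}
For $m\geq1$, let $G_m$ be the group of permutations of $\FF_5\times\ZZ/m$ of the form
\[
(a,i)\longmapsto(\lambda_i a+t_i,\ \pi(i)),
\]
where $\pi$ permutes $\ZZ/m$, the $t_i$ lie in $\FF_5$, and the $\lambda_i\in\FF_5^\times$ all have the same square. Let $H_m=D\wr\symm_m$ be the subgroup in which this square is $1$.
\end{definition}

The group in Theorem~\ref{Main} is $G_3$. Note that $H_m$ has index two in $G_m$, and that the other coset contains $(a,i)\mapsto(2a,i)$.

A subset of $\FF_5\times\ZZ/m$ meets each of the $m$ pentagons in a subset. Recording the $D$-orbits of these intersections identifies $B_{5m}/H_m$ with the set $Q_m$ of multisets of $m$ elements of $Q$. The rank $|x|$ of a multiset $x$ is the sum of the sizes of its entries. We write $+$ for union of multisets, so that the covering relations of $Q_m$ are
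\begin{equation}\label{Covers}
z+\{u\}\ \lessdot\ z+\{v\}\qquad(z\in Q_{m-1},\ u\lessdot v\text{ in }Q).
\end{equation}
Here $Q_0$ consists of the empty multiset. The two sides of~\eqref{Covers} determine $u$, $v$ and $z$. Let $\bar x$ be obtained from $x$ by reversing all signs.

\begin{lemma}\label{Lemma:Orbits}
The elements of $B_{5m}/G_m$ are the classes $\{x,\bar x\}$ with $x\in Q_m$. The $G_m$-orbits of covering relations in $B_{5m}$ correspond bijectively to the covering relations $x\lessdot y$ of $Q_m$, taken modulo $(x,y)\sim(\bar x,\bar y)$.
\end{lemma}

\begin{proof}
A covering relation in $B_{5m}$ changes the intersection with exactly one pentagon. Its $H_m$-orbit is specified by the $D$-orbit of the covering relation in that pentagon, together with the multiset of $D$-orbits in the other pentagons. By Lemma~\ref{Lemma:Pentagon} and~\eqref{Covers}, this is the same as a covering relation of $Q_m$. Both claims now follow because the generator of $G_m/H_m$ acts by reversing all signs.
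\end{proof}

\section{Fibers of the comparison map}\label{Section:Fibers}

We now compute $c_k$ and $p_k$ for all of the groups $G_m$. Call $x\in Q_m$ \emph{balanced} if $\bar x=x$, and define
\[
S_m(q)=\sum_{x\in Q_m}q^{|x|},\qquad Z_m(q)=\sum_{\substack{x\in Q_m\\ x\text{ balanced}}}q^{|x|},
\]
with $Z_m=0$ for $m<0$. A balanced multiset is built from unsigned entries and from the pairs $\{2^+,2^-\}$ and $\{3^+,3^-\}$, so
\begin{align*}
\sum_m S_m(q)t^m&=\frac{1}{(1-t)(1-tq)(1-tq^2)^2(1-tq^3)^2(1-tq^4)(1-tq^5)},\\
\sum_m Z_m(q)t^m&=\frac{1}{(1-t)(1-tq)(1-tq^4)(1-tq^5)(1-t^2q^4)(1-t^2q^6)}.
\end{align*}
By Lemma~\ref{Lemma:Pentagon}, the rank generating function of $\E(Q)$ is
\[
C(q)=1+2q+4q^2+2q^3+q^4 .
\]

\begin{theorem}\label{Formula}
For the group $G_m$ with $m\geq1$, we have
\begin{align}
\sum_k c_kq^k&=\tfrac12\big(C(q)S_{m-1}(q)+(1+q^4)Z_{m-1}(q)\big),\label{Formula:c}\\
\sum_k p_kq^k&=q^2Z_{m-1}(q)+q^7Z_{m-3}(q).\label{Formula:p}
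\end{align}
\end{theorem}

\begin{remark}
Setting $m=1$ recovers Example~\ref{Example:Affine}. The term $q^7Z_{m-3}(q)$ first appears when $m=3$, where it equals $q^7$ and falls in the middle rank of the edge poset.
\end{remark}

The substance of Theorem~\ref{Formula} lies in the following description of the fibers of $\phi_k$.

\begin{lemma}\label{Lemma:Fibers}
Every edge of the Hasse diagram of $B_{5m}/G_m$ has one or two preimages under the maps $\phi_k$. The edges with two preimages are the following, each listed once:
\begin{enumerate}[(a)]
\item for each balanced $z\in Q_{m-1}$, the edge from the class of $z+\{2^+\}$ to the class of $z+\{3^+\}$;\label{TypeA}
\item for each balanced $z\in Q_{m-3}$, the edge from the class of $z+\{2^+,2^-,3^+\}$ to the class of $z+\{2^+,3^+,3^-\}$.\label{TypeB}
\end{enumerate}
\end{lemma}

\begin{proof}
Represent the edge by a covering relation $x\lessdot y$ in $Q_m$. By Lemma~\ref{Lemma:Orbits}, each preimage has a representative with lower end $x$, so it is represented by $(x,y)$ or by $(x,\bar y)$. These two pairs are equal if $y$ is balanced, and they are exchanged by sign reversal if $x$ is balanced. Otherwise they are inequivalent. Hence there are at most two preimages, and there are two exactly when
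\begin{equation}\label{Double}
x\lessdot y,\qquad x\lessdot\bar y,\qquad\text{and neither $x$ nor $y$ is balanced.}
\end{equation}

For $s=2,3$, let $\delta_s(x)$ be the multiplicity of $s^+$ in $x$ minus the multiplicity of $s^-$, and set $\delta=(\delta_2,\delta_3)$. A multiset is determined by the sizes of its entries together with $\delta$. Also $\delta(\bar x)=-\delta(x)$, so $x$ is balanced if and only if $\delta(x)=0$. If a covering relation replaces an entry of size $j$, then it changes $\delta$ as follows:
\[
\begin{array}{c|cccc}
j& 0\text{ or }4&1&2&3\\ \hline
\text{change in }\delta&(0,0)&(\pm1,0)&(\pm1,\pm1)&(0,\pm1)
\end{array}
\]

Assume~\eqref{Double}. The entries of $y$ and $\bar y$ have the same sizes, so both covering relations have the same $j$. For each $s$ we therefore have
\[
|\delta_s(y)-\delta_s(x)|=|\delta_s(y)+\delta_s(x)|\leq1 .
\]
It follows that at most one of $\delta_s(x)$ and $\delta_s(y)$ is nonzero, and that a nonzero value is $\pm1$. Since $\delta(x)$ and $\delta(y)$ are both nonzero, they are supported on different coordinates. Both coordinates thus change, and $j=2$.

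Suppose first that $\delta(x)=(\pm1,0)$ and $\delta(y)=(0,\pm1)$. Removing the surplus entry of size $2$ from $x$ leaves a balanced multiset $z$. Comparing sizes and $\delta$ shows that $y=z+\{3^\eta\}$ for some sign $\eta$. This is case~\eqref{TypeA}.

Suppose instead that $\delta(x)=(0,\pm1)$ and $\delta(y)=(\pm1,0)$. As $j=2$, the multiset $x$ has an entry of size $2$, and as $\delta_2(x)=0$, it contains both $2^+$ and $2^-$. So $x=z+\{2^+,2^-,3^\epsilon\}$ with $z$ balanced. Comparing sizes and $\delta$ gives $y=z+\{2^\eta,3^+,3^-\}$. This is case~\eqref{TypeB}.

Conversely, the pairs in~\eqref{TypeA} and~\eqref{TypeB} satisfy~\eqref{Double}, because each of $2^+,2^-$ is covered by each of $3^+,3^-$. Finally, the two cases are distinguished by $\delta(x)$, and in either case the class of $x$ determines $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Formula}]
By~\eqref{Covers}, the covering relations of $Q_m$ have generating function $C(q)S_{m-1}(q)$. Such a relation is fixed by sign reversal if and only if $z$ is balanced and $u\lessdot v$ is $0\lessdot1$ or $4\lessdot5$. Equation~\eqref{Formula:c} now follows from Lemma~\ref{Lemma:Orbits} by counting the orbits of an involution.

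The edges in Lemma~\ref{Lemma:Fibers} have rank $|z|+2$ in case~\eqref{TypeA} and rank $|z|+7$ in case~\eqref{TypeB}. Each contributes $1$ to the defect, which gives~\eqref{Formula:p}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Take $m=3$ in Theorem~\ref{Formula}. We have $Z_0=1$ and
\begin{align*}
S_2&=1+q+3q^2+4q^3+6q^4+6q^5+6q^6+4q^7+3q^8+q^9+q^{10},\\
Z_2&=1+q+q^2+2q^4+2q^5+2q^6+q^8+q^9+q^{10}.
\end{align*}
The coefficients of $q^k$ up to the middle are
\[
\begin{array}{c|rrrrrrrr}
k&0&1&2&3&4&5&6&7\\ \hline
CS_2&1&3&9&16&29&41&53&56\\
(1+q^4)Z_2&1&1&1&0&3&3&3&0\\ \hline
c_k&1&2&5&8&16&22&28&28\\
p_k&0&0&1&1&1&0&2&3\\ \hline
e_k&1&2&4&7&15&22&26&25
\end{array}
\]
The remaining values follow from Proposition~\ref{Prop:Standard}\eqref{Symmetry}.
\end{proof}

\section{The middle ranks}\label{Section:Middle}

The inequality $e_6(G_3)>e_7(G_3)$ can also be read directly from the poset, without Theorem~\ref{Formula}. We write an element of $B_{15}/G_3$ by listing the sizes of its three entries. Only the relative signs matter, and we record them as follows.
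\begin{itemize}
\item With at most one signed entry, no decoration is needed.
\item With two signed entries, or with sizes $222$, a superscript $=$ or $\neq$ says whether all signs agree.
\item With sizes $322$ or $332$, a subscript gives the number of entries of the repeated size whose sign agrees with that of the remaining entry.
\end{itemize}
Each of the ranks $6$, $7$ and $8$ has nine elements. Table~\ref{Table} lists the upper covers, as obtained from~\eqref{Covers}. There are $26$ on the left and $25$ on the right.

\begin{table}[hbt]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|r}
\text{rank }6&\text{covered by}&\\ \hline
510&520,\ 511&2\\
420&520,\ 430,\ 421&3\\
411&511,\ 421&2\\
330^{=}&430,\ 331^{=}&2\\
330^{\neq}&430,\ 331^{\neq}&2\\
321^{=}&421,\ 331^{=},\ 331^{\neq},\ 322_1,\ 322_2&5\\
321^{\neq}&421,\ 331^{=},\ 331^{\neq},\ 322_0,\ 322_1&5\\
222^{=}&322_0,\ 322_2&2\\
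222^{\neq}&322_0,\ 322_1,\ 322_2&3\\ \hline
&&26
\end{array}
\quad
\begin{array}{l|l|r}
\text{rank }7&\text{covered by}&\\ \hline
520&530,\ 521&2\\
511&521&1\\
430&530,\ 440,\ 431&3\\
421&521,\ 431,\ 422^{=},\ 422^{\neq}&4\\
331^{=}&431,\ 332_0,\ 332_2&3\\
331^{\neq}&431,\ 332_1&2\\
322_0&422^{=},\ 332_0,\ 332_1&3\\
322_1&422^{\neq},\ 332_0,\ 332_1,\ 332_2&4\\
322_2&422^{=},\ 332_1,\ 332_2&3\\ \hline
&&25
\end{array}
\]
\caption{The graphs $\Gamma_6$ and $\Gamma_7$ for the group $G_3$.}\label{Table}
\end{table}

\begin{remark}
Since $c_6=c_7=28$, Proposition~\ref{Prop:Standard}\eqref{Ribbon} shows that the ribbon representations with row sizes $(6,1,8)$ and $(7,1,7)$ both have an $11$-dimensional space of $G_3$-invariants. So $\Delta_6/G_3$ and $\Delta_7/G_3$ are both homotopy equivalent to a wedge of $11$ circles. The map $\phi_6$ kills two of these circles, while $\phi_7$ kills three.
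\end{remark}

\section{A metabelian example}\label{Section:Metabelian}

This section proves Theorem~\ref{Metabelian}. Let $\gamma$ be the permutation $(a,i)\mapsto(2a,i+1)$, which has order $12$. The conjugates of the given $5$-cycle under powers of $\gamma$ generate the group $T\cong\FF_5^3$ of independent translations of the three pentagons. Hence $K=T\rtimes\langle\gamma\rangle$ is metabelian of order $1500$.

The $T$-orbits of subsets are the ordered triples of elements of $Q$. Since
\[
\gamma^4(a,i)=(a,i+1)\qquad\text{and}\qquad\gamma^9(a,i)=(2a,i),
\]
the poset $B_{15}/K$ is the quotient of $Q\times Q\times Q$ by cyclic rotation and by reversal of all signs.

Say that an edge of $B_{15}/K$ has \emph{shape} $(j;b,c)$ if it is represented by a covering relation between triples with sizes $(j,b,c)$ and $(j+1,b,c)$. Every edge has a shape, and its rank is $j+b+c$. The edge determines $j$ and the multiset $\{b,c\}$. If it has two different shapes, then each of $(j,b,c)$ and $(j+1,b,c)$ is a rotation of its own reversal, and so has a repeated entry. This forces $\{b,c\}=\{j,j+1\}$.

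Call a shape \emph{ordinary} if $\{b,c\}\neq\{j,j+1\}$ and neither $(j,b,c)$ nor $(j+1,b,c)$ is constant. The only shapes of rank $6$ or $7$ that are not ordinary are
\[
(2;2,2),\qquad(2;2,3),\qquad(2;3,2).
\]

\begin{lemma}\label{Lemma:Shapes}
Let $t$ be the number of entries of $(b,c)$ that lie in $\{2,3\}$. The number of edges of an ordinary shape $(j;b,c)$ is
\[
\begin{array}{c|ccccc}
&j=0&j=1&j=2&j=3&j=4\\ \hline
t=0&1&1&1&1&1\\
t=1&1&2&4&2&1\\
t=2&2&4&8&4&2
\end{array}
\]
There are $6$ edges of shape $(2;2,2)$, and $12$ edges in all of shape $(2;2,3)$ or $(2;3,2)$.
\end{lemma}

\begin{proof}
For an ordinary shape, neither triple of sizes has a rotational symmetry. Each end of an edge therefore has a representative with the prescribed sizes that is unique up to sign reversal. The two ends form an edge of this shape exactly when representatives can be chosen that agree in the last two entries, since Lemma~\ref{Lemma:Pentagon} puts no condition on the signs of the first entries.

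If $j\in\{0,4\}$, then the two ends carry the same $t$ signs, up to reversal, which gives $1,1,2$ edges. If $j\in\{1,3\}$, then the end with $t+1$ signs determines the other end, which gives $2^t$ edges. If $j=2$ and $t=0$, then there is only one choice for each end. If $j=2$ and $t\geq1$, normalize one of the common signs to be $+$. The other $t-1$ common signs and the two signs of the first entries are then free, which gives $2^{t+1}$ edges.

For the shape $(2;2,2)$, write an element with sizes $(3,2,2)$ as $(3^+,2^\alpha,2^\beta)$. There are two elements with sizes $(2,2,2)$. The one whose signs all agree lies below the two elements with $\alpha=\beta$. The other lies below all four. This gives $6$ edges.

For the last two shapes, write an element with sizes $(3,3,2)$ as $(3^\epsilon,3^\eta,2^+)$. Enlarging the second entry of $(3^+,2^\alpha,2^\beta)$ produces exactly the elements with $\epsilon=\beta$. Enlarging the third entry and rotating produces exactly those with $\eta=\alpha$. So each of the four lower elements is covered by three of the four upper elements, which gives $12$ edges.
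\end{proof}

\begin{proof}[Proof of Theorem~\ref{Metabelian}]
The number of ordered pairs $(b,c)$ with entries in $\{0,\ldots,5\}$, sorted by $t$ and by the sum $b+c$, is
\[
\begin{array}{c|cccccc}
b+c&2&3&4&5&6&7\\ \hline
t=0&1&0&2&4&2&0\\
t=1&2&4&2&0&2&4\\
t=2&0&0&1&2&1&0
\end{array}
\]
Apply Lemma~\ref{Lemma:Shapes} with $b+c=k-j$. In the following sums the three groups correspond to $t=0,1,2$, and the terms within a group correspond to $j=0,\ldots,4$:
\begin{align*}
e_6(K)&=(2+4+2+0+1)+(2+0+8+8+2)+(2+8+6+0+0)=45,\\
e_7(K)&=(0+2+4+2+0)+(4+4+0+4+4)+(0+4+12+4+0)=44.
\end{align*}
Finally, $e_8(K)=e_6(K)$ by Proposition~\ref{Prop:Standard}\eqref{Symmetry}.
\end{proof}

\section{Remarks and questions}

\subsection{Neighboring groups}
The group $G_3$ lies in a chain of normal subgroups
\[
H_3\ \lhd\ G_3\ \lhd\ \AGL_1(5)\wr\symm_3
\]
with indices $2$ and $4$. The proof of Lemma~\ref{Lemma:Orbits} shows that $H_3$ has zero defect, so its edge poset is Peck by the theorem of Hemminger, Landesman and Yao. The largest group has the same orbits on subsets as $\symm_5\wr\symm_3$, so its edge poset is Peck as well. Thus the property in Conjecture~\ref{Conj} passes neither to normal subgroups nor to extensions of degree two.

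\subsection{Other degrees}
Both of our counterexamples have degree $15$. We do not know whether this is the least possible degree, and we know of no counterexample in any other degree. In both cases the rank sizes drop by just $1$.

\begin{question}
Are there infinitely many $n$ for which some $G\subseteq\symm_n$ has an edge poset that is not rank-unimodal? Can $e_{k-1}(G)-e_k(G)$ be arbitrarily large with $k\leq(n-1)/2$?
\end{question}

Our construction relies on the set-transitivity of $\AGL_1(5)$, and the groups we obtain are imprimitive.

\begin{question}
Is $\E(B_n/G)$ rank-unimodal whenever $G$ is primitive?
\end{question}

\subsection{The Sperner property}
Of the three conditions that define a Peck poset, rank-symmetry always holds for $\E(B_n/G)$, and we have shown that rank-unimodality can fail. Our arguments do not address the third.

\begin{question}
Is $\E(B_n/G)$ strongly Sperner for every $G\subseteq\symm_n$?
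\end{question}

\end{document}
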